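\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\def\A{\mathcal{A}}
\def\QD{\mathcal{QD}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\T{\mathcal{T}}
\def\FF{\mathbb{F}}
\def\CC{\mathbb{C}}
\def\LL{\mathbb{L}}
\def\ff{\mathfrak{f}}
\def\fg{\mathfrak{g}}
\def\PO{\mathrm{PO}}
\def\POm{\mathrm{P}\Omega}
\def\PD{\mathrm{P}\Delta}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
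\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSO}{PSO}

\title{The Quillen dimension property for almost simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$, including $p=2$, we determine exactly which almost simple groups with socle of alternating or Lie type have the {\em Quillen dimension at $p$ property}. In non-defining characteristic, all exceptions occur for $p\leq5$ and over fields with at most $32$ elements.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite group $G$ and a prime $p$. The non-trivial elementary abelian $p$-subgroups of $G$ form a poset $\A_p(G)$. Its realization $|\A_p(G)|$ has dimension $\rk_p(G)-1$, where $\rk_p(G)$ is the $p$-rank of $G$. Quillen \cite{Qu} conjectured that this space is not contractible when $O_p(G)=1$. For solvable groups he proved the following stronger property, which was later named by Aschbacher and Smith \cite{AS}.

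\begin{defn}[$\QD_p$]
We say that $G$ has $\QD_p$, the {\em Quillen dimension at $p$ property}, when $\widetilde H_{\rk_p(G)-1}(|\A_p(G)|;\mathbb Z)\neq0$.
\end{defn}

For odd $p$, \cite[Theorem 3.1]{AS} lists the simple groups some $p$-extension of which might fail $\QD_p$. D\'iaz Ramos and Mazza \cite{DM} proved $\QD_p$ at odd primes for most alternating, symmetric and classical groups by building explicit cycles. D\'iaz Ramos \cite{DR} settled the unitary case left open in \cite{AS}, and with \cite{PS} this gave Quillen's conjecture for odd $p$. Both \cite{DR} and \cite{Pi} point out the lack of a list for $p=2$. Piterman \cite{Pi} obtained one for $\PSL_2(q)$, $\PSL_3(q)$, $\PSU_3(q)$ and the exceptional groups in odd characteristic, with five cases undecided. A recent preprint of OpenAI \cite{OA} gives a proof of Quillen's conjecture in full. At $p=2$ it builds cycles for classical groups in characteristic at least $5$, but these need not have top degree, and it asserts no general dimension property at that prime.

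We remove the restrictions of \cite{DM} on the prime, the field, the Lie type and the automorphisms, and obtain necessary and sufficient conditions. For a simple group $L$ of Lie type with field parameter $q$, let $X$ be its group of inner-diagonal automorphisms, and let $\widehat X$ be generated by $X$ and the algebraic graph automorphisms (Notation \ref{nota:aut}). When $p=2$, we regard $\PSL_2(q)$, $\PSp_4(q)$, $\PSL_4(q)$ and $\PSU_4(q)$ only as orthogonal groups, of dimensions $3$, $5$, $6$ and $6$.

\begin{thm}\label{thm:main}
Let $G$ be almost simple with socle $L$, and let $p$ divide $|G|$.
\begin{enumerate}
\item[(i)] Let $G=A_n$ or $\Sym_n$. Then $G$ fails $\QD_p$ if and only if $p=3$ and $3\mid n$; or $p=2$, $G=\Sym_n$ and $n$ is even; or $p=2$, $G=A_n$, $n\neq6$ and $n\not\equiv3\pmod4$.
\item[(ii)] Let $L$ be of Lie type in characteristic different from $p$. Then $G$ fails $\QD_p$ if and only if one of the following holds.
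\begin{enumerate}
\item[(a)] $p=2$, $q=3$, and either $L$ is orthogonal, symplectic or of type $G_2$, ${}^2G_2$, $F_4$ or $E_8$, or $L$ is linear or unitary and $G\not\leq X$.
\item[(b)] $p=2$, $q=5$, and either $G=\PSp_8(5)$, or $L=\POm(V)$ is orthogonal and $G$ contains no $\Aut(L)$-conjugate of $\PSO(V)$.
\item[(c)] $p=2$, $q=9$, and either $L$ is orthogonal, symplectic or of type $G_2$, $F_4$ or $E_8$ and $\rk_2(G)>\rk_2(G\cap\widehat X)$, or $L$ is linear and some four-subgroup of $G$ meets $X$ trivially.
\item[(d)] $p=3$, $L$ is one of $\PSU_n(q)$ $(n\geq2)$, $\Sp_{2m}(q)'$, $\Omega^\epsilon_{2m}(q)$ with $\epsilon=(-1)^m$, $G_2(q)'$, $F_4(q)$, ${}^2E_6(q)$, $E_7(q)$, $E_8(q)$, and either $q=2$, or $q=8$ and $G$ contains a field automorphism of order $3$.
\item[(e)] $p=3$, and either $L=\PSL_3(4)$ and $3\nmid|G:L|$, or $G={}^3D_4(2).3$.
\item[(f)] $p=5$, and $L={}^2F_4(2)'$, or $G={}^2B_2(32).5$, or $G={}^2F_4(32).5$.
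\end{enumerate}
\end{enumerate}
\end{thm}

Proposition \ref{prop:defining} adds the easier case of defining characteristic, so only sporadic socles are left out. For odd $p$, most of the positive cases are in \cite{AS,DM,DR}, and what we add is the exact list of failures. The main new content is at $p=2$. It includes the classical groups over every field of odd order, and the five cases left open in \cite{Pi}.

Section \ref{sec:flags} gives necessary conditions for a cycle of top degree to exist. Section \ref{sec:frames} constructs cycles from orthogonal frames. Frame cycles, their estimation through Lie superalgebras, and the adjunction of automorphisms by a dimension count all appear in \cite{OA}, and we claim no novelty for these ideas. We prove the estimates we need in full, by a comparison with Anick's generic algebras \cite{An}, and use no result of \cite{OA}. Theorem \ref{thm:main} is proved in Sections \ref{sec:classical} and \ref{sec:exceptional}.

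\section{Cycles of flags}\label{sec:flags}

Top homology is a free abelian group of cycles, so we may and do use complex coefficients. Chains are augmented. ``Rank'' means $p$-rank, a subgroup ``of maximal rank'' is elementary abelian of rank $\rk_p(G)$, and a {\em hyperplane} is a subgroup of index $p$. We first collect known facts.

\begin{lem}\label{lem:known}
\begin{enumerate}
\item[(a)] $G$ has $\QD_p$ if a subgroup of the same rank has it, or if a quotient by a normal $p'$-subgroup has it. The property passes to direct products and to quotients by central $p'$-subgroups. It fails if $O_p(G)\neq1$, and holds if $O_p(G)=1$ and $\rk_p(G)=1$.
\item[(b)] Let $G$ be as in Theorem \ref{thm:main}(ii). If a subgroup of maximal rank normalizes a proper parabolic subgroup of $L$, then $G$ has $\QD_p$.
\item[(c)] Let $G$ be as in Theorem \ref{thm:main}(ii), with $p$ odd and $\rk_p(G)=2$. Then $G$ has $\QD_p$, except possibly if $p=3$ and $L$ is $\PSL_2(8)$, $\PSL_3(4)$, $\Sp_4(2)'$ or $G_2(2)'$, or $p=5$ and $L$ is ${}^2B_2(32)$ or ${}^2F_4(2)'$.
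\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) come from \cite{Qu,AS}; see \cite[Section 3]{Pi}. In (c), outside the listed cases $G$ has no strongly $p$-embedded subgroup \cite[Theorem 7.6.1]{GLS}. So $|\A_p(G)|$ is a connected graph, and it is not a tree \cite[Propositions 5.2 and 2.10]{Qu}.
\end{proof}

A {\em flag} of an elementary abelian group $E$ of rank $r$ is a simplex $(A_1<\dots<A_r=E)$ with $\rk A_i=i$. We put $A_0=1$. Let $\St(E)$ be the space of linear combinations of flags of $E$ whose boundary involves no simplex containing $E$. This is the Steinberg module, of dimension $p^{\binom r2}$.

A {\em top cycle} of $G$ is a cycle of degree $\rk_p(G)-1$. It has the form $z=\sum_Ez_E$, with $E$ of maximal rank and $z_E\in\St(E)$. Put $\supp z=\{E: z_E\neq0\}$. A subgroup {\em occurs} in $z_E$ if it is a term of a flag with non-zero coefficient in $z_E$.

We also use the shuffle product, as in \cite{AS}. Let $u=(A_1<\dots<A_s)$ and $v=(B_1<\dots<B_t)$, where $A_s$ and $B_t$ commute and meet trivially. Then $u\cdot v$ is the signed sum of the chains of subgroups $A_iB_j$ along the lattice paths from $(0,0)$ to $(s,t)$, with the origin omitted. It satisfies $\partial(u\cdot v)=\partial u\cdot v+(-1)^su\cdot\partial v$.

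\begin{lem}\label{lem:occur}
Let $z$ be a top cycle of $G$, let $r=\rk_p(G)$, and let $E\in\supp z$.
\begin{enumerate}
\item[(a)] If $A$ occurs in $z_E$ and lies in a hyperplane $K$ of $E$, then some $A'>A$ with $|A':A|=p$ and $A'\not\leq K$ occurs. Hence every subgroup of $E$ has a complement that occurs.
\item[(b)] For $1\neq h\in E$, some hyperplane avoiding $h$ occurs in $z_E$. If a hyperplane $H$ occurs and $1\neq h\in H$, then there is a hyperplane $H'$ avoiding $h$ such that $H'$ and $H\cap H'$ both occur.
\item[(c)] A hyperplane occurring in $z_E$ lies in a second member of $\supp z$.
\item[(d)] If $A$ occurs in $z_E$, then the poset of subgroups $B>A$ that lie in a member of $\supp z$ carries a non-zero cycle of degree $r-\rk A-1$.
\end{enumerate}
\end{lem}

\begin{proof}
The condition $\partial z=0$ says that, for each flag and each position, the coefficients of the flags that agree with it in all other positions sum to zero. This gives (c), and it gives (d) once we fix the part of a flag up to $A$.

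In (a), fixing that part reduces us to $A=1$, and we may assume $r\geq2$. Deleting $E$ turns $z_E$ into a non-zero cycle of top degree in the poset of proper non-trivial subgroups of $E$. Those $B$ with $B\cap K\neq1$ form a subposet, which is contractible via $B\geq B\cap K\leq K$. So the cycle has a vertex outside this subposet, as required. Iterating produces the complement.

The dual of (a), applied to $E$, is the first claim of (b). Applied to $H$, it gives an occurring hyperplane $A$ of $H$ with $h\notin A$. The cycle condition in position $r-1$ then gives a second occurring hyperplane $H'$ of $E$ containing $A$.
\end{proof}

The next lemma is a form of the restriction argument of \cite{OA}.

\begin{lem}\label{lem:link}
Suppose that $G$ has $\QD_p$ and $N\trianglelefteq G$. Then there is an elementary abelian $B\leq G$ with $B\cap N=1$ such that $C_N(B)$ has rank $\rk_p(G)-\rk B$ and has $\QD_p$. In particular, $N$ has $\QD_p$ if $\rk_p(G)=\rk_p(N)+\rk_p(G/N)$.
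\end{lem}

\begin{proof}
Take a non-zero top cycle $z$, a member $E\in\supp z$ with $|E:E\cap N|$ maximal, and a complement $B$ to $E\cap N$ occurring in $z_E$. Each $E'\in\supp z$ containing $B$ equals $B\times(E'\cap N)$. So the poset of Lemma \ref{lem:occur}(d) embeds in $\A_p(C_N(B))$. Finally, $\rk B+\rk_p(C_N(B))\leq\rk_p(G)$.
\end{proof}

\begin{lem}\label{lem:count}
Let $r=\rk_p(G)$, and let $m(H)$ be the number of subgroups of maximal rank containing $H$. If every $E$ of maximal rank satisfies $\sum_H1/m(H)<p^{r-1}$, where $H$ runs over the hyperplanes of $E$, then $G$ has $\QD_p$.
\end{lem}

\begin{proof}
The boundary map $\bigoplus_E\St(E)\to\bigoplus_H\St(H)$ has a source of larger dimension than its target.
\end{proof}

\section{Frame collections}\label{sec:frames}

A {\em frame} of a non-degenerate hermitian or orthogonal space $U$ of dimension $n$ is a set $\ff$ of $n$ pairwise orthogonal non-degenerate lines. Let $D(\ff)$ be the group of maps acting on each line of $\ff$ by a $p$-th root of unity, modulo scalars. We consider three cases, with a constant $c$ for each.
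\begin{itemize}
\item[(U)] $U$ is hermitian over $\FF_{q^2}$, $p\mid q+1$, $q\geq3$, $n\geq2$; $c=4/3$.
\item[(O)] $U$ is orthogonal over $\FF_q$, $p=2$, $q\geq5$ is odd, $n\geq3$; $c=3/2$.
\item[(P)] As in (O), but $q\geq7$ and $U$ has an orthonormal basis; $c=1$.
\end{itemize}
In cases (U) and (O), let $\F(U)$ be the set of all frames. In case (P), let it be the set of frames spanned by orthonormal bases.

The group $D(\ff)$ has rank $n-1$. Each partition of $\ff$ defines a {\em partition subgroup}, consisting of the elements that are scalar on each block. Let $\Lambda(D(\ff))\leq\St(D(\ff))$ consist of the chains involving only partition subgroups. It is the top homology of the partition lattice, so it has dimension $(n-1)!$. Let $Z(U)$ be the space of cycles in $\bigoplus_{\ff\in\F(U)}\Lambda(D(\ff))$.

\begin{thm}\label{thm:frames}
In each of the three cases, $\dim Z(U)\geq c\,2^{1-n}(n-1)!\,|\F(U)|$.
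\end{thm}

We need a lemma on Lie superalgebras. Let $\Gamma$ be a group of order $1$ or $2$. Dimensions of $\Gamma$-graded spaces are taken in the group ring of $\Gamma$ and compared coefficientwise. For a graded space $Y$ of odd elements, let $\LL(Y)$ be the free Lie superalgebra inside the tensor algebra $\T(Y)$.

\begin{lem}\label{lem:lie}
Let $Y=Y'\oplus Y''$ be $\Gamma$-graded, with graded dimension $y$ and total dimension $d$. Let $R\leq\LL(Y)_2$ be graded, with $\dim R\leq m\leq\dim Y'\dim Y''$ for some $m\in\mathbb N[\Gamma]$. Then, for fixed $n\geq2$,
\[
\dim\bigl(\LL(Y)/(R)\bigr)_n\geq[t^n]\bigl(-\log(1-yt+mt^2)\bigr)+O(d^{n-1}).
\]
\end{lem}

\begin{proof}
Enlarge $R$ so that $\dim R=m$. Put $\fg=\LL(Y)/(R)$, let $\mathcal U=\T(Y)/(R)$ be its enveloping algebra, and put $u_i=\dim\mathcal U_i$. The possible $R$ form an irreducible variety, and the dimension of each homogeneous piece of $\fg$ or $\mathcal U$ is minimal on a non-empty open subset. So we may assume that all these dimensions are minimal in degrees at most $n$.

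The exact sequence $\mathcal U_{i-2}\otimes R\to\mathcal U_{i-1}\otimes Y\to\mathcal U_i\to0$ gives $u_i\geq yu_{i-1}-mu_{i-2}$. Now choose homogeneous bases of $Y'$ and $Y''$, and let $R_0$, of dimension $m$, be spanned by elements $ab+ba$ with $a$ in the first basis and $b$ in the second. The leading words $ab$ do not overlap. So the words avoiding them form a basis of $\T(Y)/(R_0)$, and their numbers satisfy the recurrence with equality. By minimality and induction, $\sum u_it^i\equiv(1-yt+mt^2)^{-1}$ modulo $t^{n+1}$. By the Poincar\'e--Birkhoff--Witt theorem, $[t^n]\log\sum u_it^i$ equals $\dim\fg_n$ plus contributions from the $\fg_i$ with $i$ a proper divisor of $n$. These are $O(d^{n/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frames}]
{\em Step 1: from brackets to cycles.} Let $\T(U)$ have as basis the orderings $w=P_1\cdots P_n$ of the members of $\F(U)$. An {\em $i$-panel} is a class of such words that agree outside positions $i$ and $i+1$. Let $I(U)$ be spanned by the sums over panels. Let $\fg(U)$ be the span in $\T(U)/I(U)$ of the superbrackets $[\dots[[P_1,P_2],P_3],\dots,P_n]$, the lines being odd.

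For a word $w$, let $C_i$ be the partition subgroup with blocks $\{P_1,\dots,P_i\}$ and $\{P_{i+1},\dots,P_n\}$. Let $[w]$ be the shuffle product of the vertices $C_1,\dots,C_{n-1}$. Its boundary is the alternating sum of the products omitting one $C_i$, and such a product depends only on the $i$-panel of $w$. So every linear form $f$ on $\T(U)/I(U)$ gives a cycle $z_f=\sum_wf(w)[w]\in Z(U)$.

Consider the flag given by the partitions with one block $\{P_1,\dots,P_k\}$ and singletons otherwise. It appears in $[w]$ exactly when $w$ is built from $P_1$ by placing $P_2,P_3,\dots$ successively at the left or right end. Placing $P_k$ on the left contributes the relative sign $(-1)^{k-2}$. Hence its coefficient in $z_f$ is $\pm f([\dots[P_1,P_2],\dots,P_n])$, and therefore $\dim Z(U)\geq\dim\fg(U)$. Write
\[
\dim\fg(U)=a(U)\,(n-1)!\,|\F(U)|.
\]

{\em Step 2: a quadratic Lie superalgebra.} Keep the case fixed, but allow spaces of all dimensions. Let $\Gamma=\{1,\sigma\}$ be the group of discriminants in case (O), and let $\Gamma=1$ otherwise. A space is determined up to isometry by its dimension and its class in $\Gamma$.

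For a large integer $M$, a {\em marked space} is a space together with a spanning $M$-tuple of vectors. It has no non-trivial automorphism. Let $Y$ have as basis the $d$ isomorphism classes of marked lines. Then $\dim Y=d\eta$, where $\eta=(1+\sigma)/2$ in case (O) and $\eta=1$ otherwise.

Taking orthogonal sums, a word of length $n$ in this basis gives a space with an $M$-tuple. The tuple spans if and only if $n$ vectors of length $M$ are independent, which holds for all but $o(d^n)$ words as $M\to\infty$. The words that give a fixed marked space $U$ correspond bijectively to the basis of $\T(U)$.

For each marked plane, take the sum of the words that give it, and let $R\leq\LL(Y)_2$ be spanned by these sums. Decompose $\T(Y)_n$ into the spaces $\T(U)$, for marked $U$, and the span of the remaining words. Both $\LL(Y)_n$ and the ideal generated by $R$ respect this decomposition, and the ideal meets $\T(U)$ in $I(U)$. Since $\fg=\LL(Y)/(R)$ embeds in $\T(Y)/(R)$, for $U$ of class $\delta$ we get
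\[
\dim\fg_{n,\delta}=\frac{a(U)}{n}\cdot\frac{d^n}{|\Gamma|}+o(d^n).
\]

{\em Step 3: counting.} The number of ordered frames of a plane is $q^2-q\geq6$ in case (U). In case (O) it is $q-1\geq4$ for one discriminant and $q+1\geq6$ for the other. In case (P) it is $(q-\epsilon)/2\geq4$, where $q\equiv\epsilon=\pm1\pmod4$. Thus $\dim R\leq\rho d^2$, where $\rho=1/6$ in case (U), $\rho=1/4$ in case (P), and $\rho$ has the two coefficients $1/8$ and $1/12$ in case (O). Always $\rho\leq\eta^2/4$.

Split $Y$ into nearly equal graded halves. After discarding $O(d)$ relations we can apply Lemma \ref{lem:lie} with $m=\rho d^2+O(d)$. Restoring these relations changes $\dim\fg_n$ by $O(d^{n-1})$. Letting $M\to\infty$, we find that $a(U)/|\Gamma|$ is at least the coefficient of $\delta t^n$ in $-n\log(1-\eta t+\rho t^2)$. For a number $\rho$,
\[
[t^n]\bigl(-n\log(1-t+\rho t^2)\bigr)=2^{1-n}\sum_{k}\binom n{2k}(1-4\rho)^k.
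\]
This settles cases (U) and (P). In case (O), setting $\sigma=1$ gives $1-4\rho=1/6$. Setting $\sigma=-1$ gives the series $-n\log(1\pm t^2/24)$, whose $n$-th coefficient is $0$ for odd $n$ and $\pm2^{1-n}6^{-n/2}$ for even $n$. Therefore
\[
2^{n-1}a(U)\geq\sum_{2k<n}\binom n{2k}6^{-k}\geq1+\frac16\binom n2\geq\frac32.\qedhere
\]
\end{proof}

\begin{defn}
A {\em frame collection of corank $s$} is a non-empty set $\E$ of elementary abelian subgroups $E$ of rank $n-1+s$ of a finite group, each with a chosen subgroup $D_E$ of rank $n-1$, with the following property. For each complement $Q$ to $D_E$ in some $E\in\E$, there is an $n$-dimensional space $U_Q$ such that the members of $\E$ in which $Q$ is such a complement are exactly the groups $Q\times D(\ff)$, $\ff\in\F(U_Q)$, with chosen subgroups $D(\ff)$. The partition subgroups of $D_E$ must not depend on $Q$.
\end{defn}

In our applications the last condition is automatic, because the partition subgroups are determined by the eigenspaces of $D_E$ on the natural module.

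\begin{thm}\label{thm:collection}
Let $\E$ be a frame collection. Suppose that $s=1$ and the $U_Q$ are as in (U) or (O), or that $s=2$ and they are as in (O). Then $\bigoplus_{E\in\E}\St(E)$ contains a non-zero cycle.
\end{thm}

\begin{proof}
The shuffle product maps $W=\bigoplus_Q\St(Q)\otimes Z(U_Q)$ to $\bigoplus_E\St(E)$. The map is injective, since the component indexed by $Q$ and $\ff$ can be read off from the flags of $Q\times D(\ff)$ through $Q$. Each $D_E$ has $p^{s(n-1)}$ complements in $E$, so Theorem \ref{thm:frames} gives
\[
\dim W\geq p^{\binom s2}p^{s(n-1)}c\,2^{1-n}(n-1)!\,|\E|.
\]
For $v\in Z(U_Q)$ we have $\partial(u\cdot v)=\partial u\cdot v$. So the boundary of the image of $W$ factors through $\bigoplus_EB_E\otimes\Lambda(D_E)$, where $B_E$ is the sum of the spaces $\partial\St(Q)$ over the complements $Q$ in $E$.

If $s=1$, then $\dim B_E=1$, while $\dim W>(n-1)!\,|\E|$. If $s=p=2$, then $B_E$ consists of reduced $0$-cycles on the $3\cdot2^{n-1}$ subgroups of order $2$ of $E$ outside $D_E$. So $\dim B_E<3\cdot2^{n-1}$, while $\dim W\geq3\cdot2^{n-1}(n-1)!\,|\E|$. In both cases the boundary map has a non-zero kernel on $W$.
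\end{proof}

\section{Applications to symmetric and classical groups}\label{sec:classical}

We begin with permutation groups. The cycle used below is the fundamental class of a chessboard complex; see \cite{Bo,SW} for the relation with matching complexes.

\begin{thm}
Theorem \ref{thm:main}(i) holds.
\end{thm}

\begin{proof}
An elementary abelian subgroup with orbits of lengths $p^{a_i}$ has rank at most $\sum a_i$. So $\Sym_n$ has rank $m=\lfloor n/p\rfloor$. For $p\geq5$ use the subgroup $A_p^m$, as in \cite{DM}. If $p\nmid n$, choose disjoint $(p-1)$-sets $B_1,\dots,B_m$, further points $x_1,\dots,x_{m+1}$, and groups $C_{i,j}$ of order $p$ with support $B_i\cup\{x_j\}$. The sum of shuffle products
\[
\sum_{\pi\in\Sym_{m+1}}\sgn(\pi)\,C_{1,\pi(1)}\cdots C_{m,\pi(m)}
\]
is a non-zero cycle. For $p=2$, the group $A_{4k+3}$ contains $\Sym_{4k+1}$, and both have rank $2k$. The group $A_6=\Omega_3(9)$ is covered by case (P). This proves the positive assertions.

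Let $p=3$ divide $n$. A subgroup of maximal rank is generated by disjoint $3$-cycles, and each of its hyperplanes determines its orbits. So $\QD_3$ fails by Lemma \ref{lem:occur}(c).

In the remaining cases $p=2$. By the bound $\sum a_i$, the subgroups of maximal rank have the form $E_\pi=G\cap F_\pi$. Here $\pi$ is a partition of $2m$ points into blocks of sizes $2$ and $4$, and $F_\pi$ is the product of the regular elementary abelian groups on the blocks. For $A_{4k}$ and $A_{4k+1}$ all blocks have size $4$, and for $A_{4k+2}$ the number of pairs is odd. Distinct pairs of $\pi$ have distinct kernels in $E_\pi$. On the other hand, if a subgroup of $E_\pi$ has two orbits on a block of size $4$, then they have the same kernel.

Suppose that $z\neq0$ is a top cycle, and take $E=E_\pi\in\supp z$ with the fewest blocks of size $4$. Suppose that it has such a block $\Delta$. Take an occurring hyperplane $H$ avoiding an involution with support $\Delta$. Outside $\Delta$, the group $H$ acts as $E$ does, and $H$ contains another involution with support $\Delta$. By the remark on kernels, any other $E_{\pi'}$ containing $H$ arises by splitting $\Delta$ into two pairs. This contradicts Lemma \ref{lem:occur}(c).

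So $\pi$ consists of $m$ pairs, with transpositions $\tau_1,\dots,\tau_m$. By Lemma \ref{lem:occur}(c), an occurring hyperplane is one of the subgroups $H_{ij}$ on which pairs $i$ and $j$ have the same kernel. In $\Sym_n$ all these contain $\tau_1\cdots\tau_m$, contrary to Lemma \ref{lem:occur}(b).

In $A_n$ we have $m\geq5$ odd. Lemma \ref{lem:occur}(b), with $H=H_{ij}$ and $h=\tau_i\tau_j$, shows that after renumbering $A=H_{12}\cap H_{23}$ occurs. This group moves every pair, and only the first three pairs have equal kernels in it. So it lies in just four subgroups of maximal rank: $E$, and the three obtained by merging two of these pairs. The latter three meet pairwise in $A$. The poset above $A$ is therefore a tree, contrary to Lemma \ref{lem:occur}(d).
\end{proof}

From now on $G$ is as in Theorem \ref{thm:main}(ii).

\begin{notation}\label{nota:aut}
Write $X=\mathbf G^F$, with $\mathbf G$ simple of adjoint type. Let $\widehat X$ be the group of algebraic automorphisms of $\mathbf G$ that commute with $F$, and put $G_0=G\cap\widehat X$. We use the following facts from \cite[Sections 2.5, 2.7 and 4.9]{GLS}, for $L$ classical or $p$ odd. The group $\Aut(L)/\widehat X$ is cyclic. An element $\varphi$ of order $p$ outside $\widehat X$ is a field or graph-field automorphism. Then $q=q_0^p$, and $C_X(\varphi)$ and $C_{\widehat X}(\varphi)$ are the groups $X$ and $\widehat X$ of a group $L_0$ with parameter $q_0$, arising from the same $\mathbf G$.

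We choose a subgroup of maximal rank
\[
E=E_0\times\gen\varphi,\qquad E_0\leq G_0,
\]
where $\varphi=1$ if $\rk_p(G)=\rk_p(G_0)$. In that case we put $q_0=q$ and $L_0=L$. We may replace $E_0$ by any subgroup of maximal rank in $C_{G_0}(\varphi)$.

For an orthogonal or symplectic space $V$, let $\PD(V)$ be the projective similarity group, and read $\Omega(V)=\Sp(V)$ in the symplectic case. For odd $q$ we have $\widehat X=\PD(V)$, except that $\PD(V)$ has index $3$ in $\widehat X$ for $\POm_8^+(q)$. A superscript $\epsilon=+$ or $-$ on $\GL_n$ and its relatives means linear or unitary.
\end{notation}

Commutators of lifts define an alternating form on an elementary abelian $p$-subgroup $E$ of a projective linear group. We denote the rank of this form by $2j(E)$.

\begin{lem}\label{lem:rankA}
Let $p\mid q-\epsilon$. Let $X=\PGL_n^\epsilon(q)$ and $l=n-1$, where $(n,p)\neq(2,2),(4,2),(3,3)$; or let $X$ have type $E_6^\epsilon$, with $p=3$ and $l=6$. Let $D$ be the $p$-torsion subgroup of a maximal torus $T\cong C_{q-\epsilon}^l$ of $X$. Then every subgroup of maximal rank in $X$ is conjugate to $D$, and $D\cap G$ has maximal rank in $X\cap G$.
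\end{lem}

\begin{proof}
Let $E\leq\PGL_N(\overline\FF_q)$ be elementary abelian and put $j=j(E)$. The radical of the form lifts to a diagonalizable group whose weight spaces have dimensions divisible by $p^j$. Hence
\begin{equation}\label{eq:rank}
p^j\mid N\qquad\text{and}\qquad\rk E\leq2j+N/p^j-1.
\end{equation}
So for $X=\PGL_n^\epsilon(q)$, a subgroup of rank at least $l$ has $j=0$ and lies in a torus. The latter also holds in $E_6$, where non-toral elementary abelian $3$-subgroups have rank at most $4$ \cite{Gr}. Such a subgroup is thus the $p$-torsion $\mathbf T[p]$ of an $F$-stable maximal torus. The Weyl group acts faithfully on $\mathbf T[p]$ and $F$ acts trivially, so $\mathbf T^F$ is conjugate to $T$. Finally, $X/L$ is cyclic, so $X\cap G\trianglelefteq X$ and $|D:D\cap G|\leq p$.
\end{proof}

An orthogonal frame is {\em pure} if all its lines have the same discriminant. In even dimension, let $D^+(\ff)$ be the subgroup of $D(\ff)$ of determinant $1$. Recall that each of the two cosets of $\Omega(V)$ of determinant $-1$ contains all reflections in lines of one discriminant.

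\begin{lem}\label{lem:rankB}
Let $p=2$, let $q$ be odd, let $N=\dim V$, and let $\POm(V)\leq K\leq\PD(V)$.
\begin{enumerate}
\item[(a)] Let $V$ be orthogonal, with $N=3$ or $N\geq5$. If $K$ contains the image of an isometry of determinant $-1$, then $K$ has rank $N-1$, and its subgroups of maximal rank have the form $D(\ff)$. Otherwise $N$ is even and $K$ has rank $N-2$, attained by some $D^+(\ff)$. Every subgroup of maximal rank then has this form or has $(N,j)=(6,1)$ or $(8,3)$.
\item[(b)] Let $V$ be symplectic, with $N=2n\geq6$. Then $K$ has rank $n+1$ if $n\neq4$, and rank $6$ if $n=4$. Subgroups of maximal rank have $j>0$, and $j=3$ if $n=4$. Subgroups with $j=0$ have rank at most $n$.
\end{enumerate}
\end{lem}

\begin{proof}
For odd $N$ we have $\PD(V)\cong\SO(V)$, and every elementary abelian subgroup lies in some $D(\ff)$. Let $N$ be even and $j(E)=0$. The preimage $\widetilde E$ of $E$ in the isometry group over $\overline\FF_q$ is abelian. If it contains an element $x$ with $x^2=-1$, then $E/\gen x$ embeds in $\PGL_{N/2}$ by restriction to an eigenspace of $x$, so $\rk E\leq N/2$. Otherwise $\widetilde E$ is elementary abelian with non-degenerate weight spaces, and $\rk E<N/2$ in the symplectic case. In the orthogonal case, the Frobenius map multiplies the elements of $\widetilde E$ by a sign character. If this character is non-trivial, it pairs off the weights, and again $\rk E\leq N/2$. If it is trivial, then $E$ lies in some $D(\ff)$.

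With \eqref{eq:rank}, this gives the upper bounds and the cases of equality. In (a), if $K$ contains the reflections of one discriminant, then it contains $D(\ff)$ for a frame with $N-1$ lines of that discriminant. For even $N$, the subgroup $\Omega_{N-1}(q)$ contains some $D^+(\ff)$. In (b), tensor decompositions give subgroups $\PSL_2(q)\times\PO_n(q)\leq\PSp_{2n}(q)$ and $\PSL_2(q)^3\leq\PSp_8(q)$.
\end{proof}

We note how these groups meet. Let $E=D(\ff)$, or $E=D^+(\ff)$ with $N\geq6$. Let $H_{ik}$ be the hyperplane of elements with equal signs on lines $i$ and $k$. Its eigenspaces are one plane and $N-2$ lines, and every other hyperplane has $N$ distinct weights. Hence:
\begin{equation}\label{eq:share}
\parbox{0.82\textwidth}{a hyperplane shared by $E$ and another group of the same form is some $H_{ik}$, and the two frames differ only inside one plane.}
\end{equation}

\begin{prop}\label{prop:ospos}
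Let $p=2$ and let $L$ be orthogonal or symplectic. Outside cases (a)--(c) of Theorem \ref{thm:main}, $G$ has $\QD_2$.
\end{prop}

\begin{proof}
We have $q_0\geq5$. First let $V$ be orthogonal of dimension $N$. Replace $G/L$ by a Sylow $2$-subgroup and conjugate, so that $G$ consists of projective semisimilarities. If $q=5$, we can also arrange that $\PSO(V)\leq G$. This needs comment only for $\POm_8^+(5)$. There $\Out(L)=\Sym_4$, the conjugates of $\PSO(V)/L$ are the subgroups of order $2$ of the normal four-group $X/L$, and $\PD(V)/L$ is the centralizer of $\PSO(V)/L$. A $2$-subgroup that meets $X/L$ non-trivially contains and centralizes one of these conjugates.

Let $\varphi=1$, so that we may assume $G=G_0$. If $\PO(V)\leq G$, apply Theorem \ref{thm:frames} in case (O). If $G$ has rank $N-1$ and does not contain $\PO(V)$, then $q\geq7$, and any frame with $D(\ff)\leq G$ is pure. After scaling the form, case (P) applies. If $G$ has rank $N-2$, use the subgroup $\Omega_{N-1}(q)$ for $q\geq7$, and the subgroup $\SO_{N-1}(5)$ for $q=5$.

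Let $\varphi\neq1$. After scaling, $V=V_0\otimes\FF_q$ and $\varphi$ is induced by the field automorphism. We may take $E_0=G\cap D(\ff)$ for a frame $\ff$ of $V_0$. Every frame of $V_0$ is pure in $V$, since elements of $\FF_{q_0}$ are squares in $\FF_q$. Put $K_0=LD(\ff)$ and $K=K_0\gen\varphi$, a group of rank $N$. Take all subgroups $E'$ of maximal rank in $K$, with $D_{E'}=E'\cap K_0$. A complement $Q$ to $D_{E'}$ defines an $\FF_{q_0}$-form $U_Q$ of $V$. All non-degenerate lines of $U_Q$ have the same discriminant in $V$, so all frame groups of $U_Q$ lie in $K_0$. We thus have a frame collection of corank $1$, and $K$ has $\QD_2$. So does $LE$, by Lemma \ref{lem:link}, and hence so does $G$.

Now let $L=\PSp_{2n}(q)$ with $n\geq3$ and $q\geq7$. If $n\neq4$, use the subgroup $\PSL_2(q)\gen\varphi\times\PO_n(q_0)$. If $n=4$, use $\PSL_2(q)^3$ for $\varphi=1$, and $\PSL_2(q)\gen\varphi\times\PGL_2(q_0)^2$ otherwise. For $q=5$ and $n=4$ we have $G=\PD(V)$, which contains $\PGL_2(5)^3$. All these subgroups have the rank of $G$, and their factors were treated above.

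There remains $\PSp_{2n}(5)$ with $n\neq4$. Consider all decompositions $V=S\otimes U$, with $S$ a symplectic plane and $U$ orthogonal. Let $\E$ consist of the groups $Q\times D(\ff)$, where $Q$ is the image of a quaternion subgroup of $\Sp(S)$ and $\ff$ is a frame of $U$. The subgroup $D(\ff)$ is the radical of the commutator form. Any other complement to it also lifts to a quaternion group of order $8$, and so comes from another such decomposition. Thus $\E$ is a frame collection of corank $2$, and Theorem \ref{thm:collection} applies.
\end{proof}

\begin{prop}\label{prop:three}
Let $V$ be a space over $\FF_3$ which is orthogonal of dimension $N=3$ or $N\geq5$, or symplectic of dimension $N\geq4$. Every group between $\POm(V)$ and its automorphism group fails $\QD_2$. So does every orthogonal or symplectic group in case (c) of Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
First let $\POm(V)\leq G\leq\PD(V)$. For $N=3$ we have $O_2(G)\neq1$, and symplectic dimension $4$ is orthogonal dimension $5$. We argue by induction on $N\geq5$; the induction hypothesis is not used for odd $N$. Let $z\neq0$ be a top cycle and let $E\in\supp z$.

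Suppose that $j(E)>0$. By Lemma \ref{lem:occur}(a), some $\gen x$ outside the radical occurs, and then some $Q=\gen{x,y}$ with $y\notin x^\perp$ occurs. Lifts of $x$ and $y$ anticommute and generate an algebra $M_2(\FF_3)$ which is stable under taking adjoints. So $V=S\otimes U$, with $\dim S=2$ and with each factor orthogonal or symplectic. Moreover
\[
C_G(Q)=Q\times K,\qquad\POm(U)\leq K\leq\PD(U).
\]
By Lemma \ref{lem:occur}(d), $K$ has $\QD_2$ and has rank $\rk_2(G)-2$. By induction, $U$ must be orthogonal of dimension $4$. If it has plus type, then $O_2(K)\neq1$. If it has minus type, then $K\leq\Aut(A_6)$ has rank at most $3$, whereas $\rk_2(G)\geq6$. Both are impossible.

So $V$ is orthogonal, and the members of $\supp z$ are all of the form $D(\ff)$ or all of the form $D^+(\ff)$. By \eqref{eq:share}, the hyperplanes occurring in $z_E$ are among the $H_{ik}$. Apply Lemma \ref{lem:occur}(b) to one of them, with $h$ the sign change on lines $i$ and $k$. After renumbering, $A=H_{12}\cap H_{23}$ occurs. The eigenspaces of $A$ are a $3$-space $W$ and $N-3$ lines. So every member of $\supp z$ containing $A$ is the direct product of $A$ and a four-subgroup of $\SO(W)\cong\Sym_4$. Lemma \ref{lem:occur}(d) now gives a cycle in the tree $|\A_2(\Sym_4)|$, a contradiction.

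Next let $L=\POm_8^+(3)$, with $3$ dividing $|G:L|$. If $|G:G\cap X|$ is odd, then $\A_2(G)=\A_2(G\cap X)$. Otherwise $G/L$ is $\Sym_3$ or $\Sym_4$, so a conjugate of $G$ contains a reflection, and $\rk_2(G)=7>\rk_2(X)$. If $G$ had $\QD_2$, Lemma \ref{lem:link} would give an involution $t\notin X$, lying in a subgroup of rank $7$, such that $C_{G\cap X}(t)$ has $\QD_2$. Up to conjugacy $t\in D(\ff)$, with eigenspaces of dimensions $1,7$ or $3,5$. In the first case the centralizer lies between $\Omega_7(3)$ and $\SO_7(3)$. In the second it has the normal subgroup $O_2(\Omega_3(3))$. Both fail $\QD_2$.

Finally, if a group in case (c) had $\QD_2$, then Lemma \ref{lem:link}, applied to $G_0$, would give a group over $\FF_3$ of the above kind with $\QD_2$.
\end{proof}

\begin{prop}
The groups in case (b) of Theorem \ref{thm:main} fail $\QD_2$.
\end{prop}

\begin{proof}
We first show that, for $L=\PSp_8(5)$ or $\POm_8^+(5)$, a subgroup $E\leq L$ of rank $6$ with $j=3$ shares no hyperplane $H$ with another subgroup $E'\leq L$ of rank $6$. By \eqref{eq:rank}, $j(E')=3$. The preimage $\widetilde E$ in the isometry group is extraspecial, and the centralizer algebra of $\widetilde H$ is $\FF_5\oplus\FF_5x$ for some $x\in\widetilde H$. Each $y'\in\widetilde E'$ acts on $\widetilde H$ as some $y\in\widetilde E$ does. So $y'=y(a+bx)$, where $a+bx$ is an isometry. If $x^2=1$, this gives $(a+bx)^2=1$. If $x^2=-1$, it gives $a^2+b^2=1$. Over $\FF_5$, either equation forces $ab=0$, so $E'=E$. By Lemmas \ref{lem:occur}(c) and \ref{lem:rankB}(b), this disposes of $\PSp_8(5)$.

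Let $V$ be orthogonal. As $\PSO(V)\neq L$, it has odd dimension or plus type. Assume first that $G\leq\PD(V)$. Since $G\not\geq\PSO(V)$, a subgroup $D(\ff)$ or $D^+(\ff)$ of $G$ has $\ff$ pure. A plane over $\FF_5$ has at most one frame with both lines of a given discriminant. By \eqref{eq:share}, no two such subgroups of maximal rank share a hyperplane. So it suffices to exclude subgroups with $j>0$ from the support of a top cycle. These arise only if $G$ has rank $N-2$ and $N=6$ or $8$.

For $N=8$ the hypothesis says that $G\cap X=L$. An involution of $\PD(V)/L$ outside $X/L$ is the image of a reflection. So rank $6$ forces $G=L$, and the first paragraph applies.

For $N=6$, the group $\Out(L)$ is dihedral of order $8$ with centre $\PSO(V)/L$, so $|G:L|\leq2$. If $E$ has rank $4$ and $j=1$, then $E\cap L$ contains an element outside the radical. It lifts to $g\in\Omega(V)$ with $g^2=\pm1$ and with $g$ conjugate to $-g$. If $g^2=1$, then $\det g=-1$. If $g^2=-1$, then $V$ is the orthogonal sum of three planes $\gen{v,gv}$, on each of which $g$ is the product of the reflections in $v$ and $v+gv$. Then $g$ has spinor norm $2^3$, a non-square. Both contradict $g\in\Omega(V)$.

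Finally, let $N=8$ and let $3$ divide $|G:L|$. If $|G:L|=3$, then $\A_2(G)=\A_2(L)$. Otherwise $G/L\cong\Sym_3$. A member $E$ of the support of a top cycle then has rank $7$, and some hyperplane $H\neq E\cap L$ occurs. Every subgroup of maximal rank containing $H$ lies in $LH$, which is conjugate to an extension of $L$ by a reflection. By the above, it equals $E$. This contradicts Lemma \ref{lem:occur}(c).
\end{proof}

\begin{prop}\label{prop:linear}
Let $L=\PSL_n^\epsilon(q)$ and $p\mid q-\epsilon$, with $n\neq2,4$ if $p=2$. If $G$ is not listed in Theorem \ref{thm:main}, then it has $\QD_p$. In cases (a), (c) and (e) it fails $\QD_p$.
\end{prop}

\begin{proof}
Assume first that $(n,p)\neq(3,3)$. Take $D\leq T\leq C_X(\varphi)$ as in Lemma \ref{lem:rankA}. The transpose-inverse automorphism $\gamma_0$ inverts $T$, and $C_X(\varphi)=L_0T$. So for $p=2$, every coset of $L_0$ in $C_{\widehat X}(\varphi)\setminus X$ contains an involution $\gamma\in\gamma_0T$, and $\gamma$ centralizes $D$. We may therefore take
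\[
E=(D\cap G)\times Q,\qquad Q=\gen{\gamma,\varphi},
\]
where $\gamma=1$ if $E_0\leq X$. If $\gamma=1$ and $L_0$ is linear, then $E$ normalizes a Borel subgroup and Lemma \ref{lem:known}(b) applies.

Otherwise put $K=LDQ$ and $s=\rk Q$. By Lemma \ref{lem:link} it suffices to prove $\QD_p$ for $K$. The group $K\cap X=LD$ contains every $X$-conjugate of $D$. If $s=0$, use Theorem \ref{thm:frames} in case (U). If $s>0$, take all subgroups $E'$ of maximal rank in $K$, with $D_{E'}=E'\cap X$. A complement $Q'$ to $D_{E'}$ satisfies $XQ'=XQ$. If $\gamma=1$, then $C_X(Q')\cong\PGU_n(q_0)$. If $\gamma\neq1$, then $C_X(Q')=\PD(U)$ for an orthogonal or symplectic space $U$ of dimension $n$ over $\FF_{q_0}$. It contains $D_{E'}$, so $U$ is orthogonal by Lemma \ref{lem:rankB}(b). In both cases, the subgroups of rank $n-1$ of $C_X(Q')$ are its frame groups. So we have a frame collection, and Theorem \ref{thm:collection} applies.

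This argument requires $q_0\geq3$ if $\gamma=1$, and $q_0\geq5$ if $\gamma\neq1$. The excluded possibilities lie in cases (d), (a) and (c).

In case (a), the subgroup $(D\cap G)\times\gen\gamma$ shows that $\rk_2(G)>\rk_2(G\cap X)$. The centralizers in $G\cap X$ of involutions outside $X$ are groups as in Proposition \ref{prop:three}, so $\QD_2$ fails by Lemma \ref{lem:link}. In case (c), we likewise have $\rk_2(G)=\rk_2(G\cap X)+2$. If $\QD_2$ held, Lemma \ref{lem:link} applied to $G_0$ would give a linear or unitary group over $\FF_3$ with $\QD_2$ and of rank $\rk_2(G\cap X)+1$. It would not lie in $X$, contradicting case (a).

Now let $n=p=3$. If $\varphi\neq1$, then $3$ divides $(q-\epsilon)/(q_0-\epsilon)$, so $D\leq C_X(\varphi)\leq L$. The argument above works if we use only those $E'$ with $j(E'\cap X)=0$. If $\varphi=1$, the rank is $2$, and Lemma \ref{lem:known}(c) leaves only $L=\PSL_3(4)$. If $X\leq G$, use a Borel subgroup. Otherwise $\A_3(G)=\A_3(L)$, and the Sylow $3$-subgroups meet pairwise trivially \cite{At}, so $\QD_3$ fails.
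\end{proof}

For the remaining odd primes we use the following consequence of Lemma \ref{lem:known}(a). Suppose that $\rk_p(G_0)=\rk_p(L)$. Suppose that $L$ has pairwise commuting $\varphi$-invariant subgroups $M_1,\dots,M_k$ with centres of order prime to $p$, and that the ranks of the $C_{M_i}(\varphi)$ add up to $\rk_p(L)$. Then:
\begin{equation}\label{eq:product}
\parbox{0.82\textwidth}{if $M_1\gen\varphi/Z(M_1)$ and the groups $C_{M_i}(\varphi)$, $i\geq2$, have $\QD_p$, then so does $G$.}
\end{equation}
Indeed, $M_1\gen\varphi\prod_{i\geq2}C_{M_i}(\varphi)$ has the rank of $G$, and modulo a normal $p'$-subgroup it is a direct product of groups with $\QD_p$.

\begin{prop}\label{prop:odd}
Let $p$ be odd and let $L$ be classical. If $G$ is not listed in Theorem \ref{thm:main}, then it has $\QD_p$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:known}, we may assume that $\rk_p(G)\geq3$. We may also assume that Proposition \ref{prop:linear} does not apply, so $p\nmid|X:L|$.

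If $p=3$ and $L=\POm_8^+(q)$, then no subgroup $E$ of maximal rank contains a graph or graph-field automorphism. Indeed, such an element has centralizer $G_2(q)$, $\PGL_3^\pm(q)$ or ${}^3D_4(q_0)$ in $L$, of rank $2$, while $L$ has rank $4$. So $E/(E\cap L)$ would have rank $2$. Then $G$ would contain a field automorphism of order $3$ and have rank at least $5>\rk E$.

Thus $E_0\leq L$. By \cite[Sections 8 and 10]{GL}, the natural module is a sum $V_1\oplus\dots\oplus V_r\oplus V'$, orthogonal if there is a form, where $r=\rk_p(L)\geq2$ and each $V_i$ is minimal subject to having an isometry of order $p$. As $q\equiv q_0\pmod p$, we can choose it over $\FF_{q_0}$. We take for $E_0$ a product of groups of order $p$ acting on the $V_i$.

If $L$ is linear, or $p\mid q-1$, or $V'$ is a hyperbolic plane, then $E$ normalizes a proper parabolic subgroup. If $p\nmid q^2-1$, apply \eqref{eq:product} to the groups $\mathrm{SU}(V_i)$, $\Sp(V_i)$ or $\Omega(V_i)$. These have rank $1$ and trivial $p$-core, over $\FF_q$ and over $\FF_{q_0}$, so Lemma \ref{lem:known}(a) and (c) give the hypotheses.

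Otherwise $p\mid q+1$, the group $L$ is symplectic or orthogonal, the $V_i$ are planes, and $\dim V'\leq1$. Since we are not in case (d), $q_0>2$. In the symplectic case take $M_i=\SL_2(q)$. In the orthogonal case, group the planes in pairs, each giving $\Omega_4^+(q)=\SL_2(q)\circ\SL_2(q)$. If $r$ is odd, also use one factor $\Omega_3(q)$ or $\Omega_6^-(q)$, according as $\dim V'$ is $1$ or $0$. Modulo centres these factors are $\PSU_2(q)$ or $\PSU_4(q)$, so Proposition \ref{prop:linear} and \eqref{eq:product} finish the proof.
\end{proof}

The next proof covers the classical and exceptional types together.

\begin{prop}\label{prop:two}
The groups in case (d) of Theorem \ref{thm:main} fail $\QD_3$.
\end{prop}

\begin{proof}
Let $q=2$, and include the non-simple groups. The groups $\PSU_2(2)$, $\PSU_3(2)$ and $\PGU_3(2)$ have non-trivial $3$-core. The groups $\Sp_4(2)$ and $G_2(2)$ have rank $2$, and their Sylow $3$-subgroups meet pairwise trivially. So all these fail $\QD_3$.

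In the other cases the subgroups of maximal rank lie in $X$, by the proof of Proposition \ref{prop:odd} in type $D_4$. So we may assume that $G=L$ or $G=X$. Let $l$ be the rank of $\mathbf G$. Each of the listed types has a maximal torus with group of fixed points $C_3^l$. If $G=X\neq L$, every subgroup of maximal rank has the form $\mathbf T[3]$, by Lemma \ref{lem:rankA}. If $G=L$, the subgroups of maximal rank are all conjugate \cite[Theorem 4.10.3]{GLS}. Their rank is $l$ if $X=L$, and $l-1$ otherwise, by Lemma \ref{lem:rankA}. So their preimages in the simply connected group have the form $\mathbf T[3]$, and we work there.

Suppose that two of these groups $\mathbf T[3]$ and $\mathbf T'[3]$ share a hyperplane $H$. Outside types $A_2$ and $G_2$, the roots are distinct and non-zero modulo three times the weight lattice. So the connected centralizer of $H$, which contains $\mathbf T$ and $\mathbf T'$, has semisimple rank at most $1$. Its group of fixed points is abelian, or the direct product of an abelian group and $\SL_2(2)$. This has an abelian normal Sylow $3$-subgroup, so $\mathbf T[3]=\mathbf T'[3]$. Now apply Lemma \ref{lem:occur}(c).

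Let $q=8$. A field automorphism of order $3$ centralizes a subgroup of maximal rank of $G_0$, so $\rk_3(G)>\rk_3(G_0)$. If $G$ had $\QD_3$, Lemma \ref{lem:link} would give $t\notin G_0$ such that $C_{G_0}(t)$ has $\QD_3$ and has the rank of $G_0$. This rank excludes graph-field automorphisms in type $D_4$. So $t$ is a field automorphism, which contradicts the case $q=2$.
\end{proof}

\section{Applications to exceptional groups}\label{sec:exceptional}

\begin{prop}
Theorem \ref{thm:main}(ii) holds for $p=2$ and $L$ exceptional.
\end{prop}

\begin{proof}
For $E$ of maximal rank, $LE$ is a split extension of $L$ by an elementary abelian group. By \cite[Theorem 1.1]{Pi}, such an extension has $\QD_2$ unless $L$ is $G_2(3)$, ${}^2G_2(3)'$, $F_4(3)$ or $E_8(3)$, or it is the extension of $G_2(9)$, ${}^3D_4(9)$, $F_4(9)$ or $E_8(9)$ by a field involution. It is also shown in \cite{Pi} that the listed extensions of types $G_2$ and ${}^2G_2$ fail $\QD_2$. We decide the other five cases. By Lemma \ref{lem:link}, failure for $F_4(9).2$ and $E_8(9).2$ follows from failure for $F_4(3)$ and $E_8(3)$.

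{\em The group ${}^3D_4(9).2$.} It has rank $4$. Let $E_0\leq{}^3D_4(3)$ have rank $3$, and let $W=\gen{x,y}$ be a four-subgroup of $E_0$. The centralizer of $x$ in ${}^3D_4(3)$ is $(\SL_2(3)\circ\SL_2(27)).2$ \cite{Kl}, and $E_0/\gen x$ acts on $\SL_2(27)$ as a four-subgroup of $\PGL_2(27)$. So some element of order $7$ or $13$ is centralized by $W$ and inverted by $E_0\setminus W$. Hence $W$ lies in at least $7$ conjugates of $E_0$. If $E$ has maximal rank in ${}^3D_4(9).2$, each of its $14$ hyperplanes other than $E\cap L$ is the product of such a $W$ and a field involution. Thus $\sum1/m(H)\leq3<8$, and $\QD_2$ holds by Lemma \ref{lem:count}.

{\em The group $F_4(3)$.} By \cite{Gr}, a subgroup of maximal rank has the form $E=Q\times W\leq G_2\times\PGL_2$ in $\mathbf G$, with $Q$ of rank $3$, $W$ of rank $2$, and $C_{\mathbf G}(Q)=Q\times\PGL_2$. Moreover, $N_{\mathbf G}(E)$ is transitive on the complements to $W$. If $E$ lay in the support of a top cycle, some complement $Q$ would occur. But $C_G(Q)=Q\times\PGL_2(3)$, contrary to Lemma \ref{lem:occur}(d).

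{\em The group $E_8(3)$.} By \cite{Gr}, a subgroup of maximal rank has the form $E=\mathbf T[2]\times\gen\theta$, where $\theta$ inverts the maximal torus $\mathbf T$. Identify $E^\circ=\mathbf T[2]$ with the root lattice modulo $2$, with its bilinear form. The involutions of $E$ with centralizer of type $A_1E_7$ are exactly the images of the roots. So if another subgroup $E'=\mathbf T'[2]\times\gen{\theta'}$ contains a subgroup $B\leq E^\circ$ spanned by roots, then $B\leq\mathbf T'$, and hence $\mathbf T'\leq C_{\mathbf G}(B)^\circ$.

Let $H\neq E^\circ$ be a hyperplane of $E$, and write $H\cap E^\circ=v^\perp$. This subgroup is spanned by a root system $A_1E_7$ or $D_8$. If $v$ is not the image of a root, then $C_{\mathbf G}(v^\perp)^\circ=\mathbf T$, and so $E$ is the only subgroup of maximal rank containing $H$.

Suppose that $E$ lies in the support of a top cycle. By Lemma \ref{lem:occur}(b) and (c), some $H$ with $H\cap E^\circ=\alpha^\perp$ occurs, where $\alpha$ is a root. Taking $h=\alpha$, we find an occurring subgroup $A$ of rank $7$ with
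\[
B:=A\cap E^\circ=\gen{\alpha,\beta}^\perp,
\]
where $\beta$ is a root and $(\alpha,\beta)$ is odd. We may assume that $\theta\in A$. The group $B$ is spanned by a root system $E_6$, and $C_{\mathbf G}(B)^\circ$ has derived group $\mathbf K\cong\SL_3$, with $C_{\mathbf K}(\theta)\cong\SO_3$ and $A\cap\mathbf K=1$. If $E'$ has maximal rank and contains $A$, then $\mathbf T'\leq C_{\mathbf G}(B)^\circ$. So $E'$ is the direct product of $A$ and the four-group $(\mathbf T'\cap\mathbf K)[2]$, which lies in $C_{\mathbf K}(\theta)^F\cong\Sym_4$. This contradicts Lemma \ref{lem:occur}(d).
\end{proof}

\begin{prop}
Theorem \ref{thm:main}(ii) holds for $p$ odd and $L$ exceptional.
\end{prop}

\begin{proof}
Case (d) is Proposition \ref{prop:two}. The Sylow $5$-subgroups of ${}^2F_4(2)$ have rank $2$ and meet pairwise trivially \cite{At}, so $\QD_5$ fails for it and for its derived group. In ${}^2B_2(32).5$, ${}^2F_4(32).5$ and ${}^3D_4(2).3$, the rank exceeds that of the socle. The centralizers in the socle of the outer elements of order $p$ are ${}^2B_2(2)$, ${}^2F_4(2)$, and $G_2(2)$ or $\PGU_3(2)$, respectively. These fail $\QD_p$, so Lemma \ref{lem:link} applies.

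Let $G$ be a group that is not listed. By Lemma \ref{lem:known} we may assume that $\rk_p(G)\geq3$, so $\rk_p(L)\geq2$. Let $d$ be the order of $q$ modulo $p$. If $p\nmid|X:L|$, then $\rk_p(L)$ is the multiplicity of the $d$-th cyclotomic polynomial in the order formula \cite[Theorem 4.10.3]{GLS}. The table gives commuting products of the same rank; see \cite{Kl,LSS,Ma}. They can be chosen over $\FF_{q_0}$, and factors have parameter $q$ unless another is shown.
\begin{center}
\begin{tabular}{|l|l|}
\hline
$L$ & subgroups, with the values of $d$\\ \hline
$G_2$ & $A_1^2$ $(1,2)$\\
${}^3D_4$ & $A_1A_1(q^3)$ $(1,2)$\\
${}^2F_4$ & $A_1^2$ $(1,2)$;\quad $({}^2B_2)^2$ $(4)$\\
$F_4$ & $D_4$ $(1,2,4)$;\quad $(A_2^\pm)^2$ $(3,6)$\\
$E_6$ & $A_5A_1$ $(1)$;\quad $A_2^3$ $(3)$;\quad $F_4$ $(2,4,6)$\\
${}^2E_6$ & $A_5^-A_1$ $(2)$;\quad $(A_2^-)^3$ $(6)$;\quad $F_4$ $(1,3,4)$\\
$E_7$ & $D_6A_1$ $(1,2,4)$;\quad $E_6^\pm$ $(3,6)$\\
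$E_8$ & $D_8$ $(1,2,4,8)$;\ $E_6^\pm A_2^\pm$ $(3,6)$;\ $(A_4^\pm)^2$ $(5,10)$;\ $({}^3D_4)^2$ $(12)$\\ \hline
\end{tabular}
\end{center}
Working down the table, \eqref{eq:product} proves $\QD_p$ except in the following three situations.

(1) $L=E_6(q)$, $p=3$ and $q_0=2$. The rank of $L$ is attained in a Levi subgroup of type $D_4$, so Lemma \ref{lem:known}(b) applies.

(2) $L=E_6^\epsilon(q)$ and $p=3\mid q-\epsilon$. By Lemma \ref{lem:rankA} we can take $E_0=D\cap G$, inside the subgroup of $\mathbf G$ of type $A_5A_1$. Let $Y$ be the group of fixed points of its factor $A_5$. Then $(G\cap Y)\gen\varphi\circ\SL_2(q_0)$ contains $E$. Modulo a centre of order at most $2$, its first factor is almost simple with socle $\PSL_6^\epsilon(q)$, so Proposition \ref{prop:linear} applies.

(3) $L={}^2F_4(8)$ and $p=3$; or $L={}^3D_4(q)$ and $d\in\{3,6\}$; or $L={}^3D_4(q)$, $q>2$ and $p=3$. Here $\rk_p(L)=2$, and we may assume that $|G:L|=p$. We claim that, for $t\notin L$ of order $p$, each elementary abelian subgroup of rank $2$ of $C_L(t)$ shares at least three hyperplanes with other such subgroups.

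In ${}^2F_4(2)$, every element of order $3$ is central in an extraspecial subgroup of order $27$ and exponent $3$ \cite{At}, which gives the claim. In ${}^3D_4(q_0)$ with $d=3$ or $6$, the subgroup is the $p$-torsion of a torus with automizer $\SL_2(3)$. One of its hyperplanes is centralized by $\SL_3^\pm(q_0)$ \cite{Kl}, and this hyperplane has at least four conjugates under $\SL_2(3)$. In the last case $C_L(t)$ is $G_2(q)$ or $\PGL_3^\epsilon(q)$, where $3\mid q-\epsilon$. There the centralizer of an element of order $3$ is $\SL_3^\epsilon(q)$, or $\GL_2^\epsilon(q)$, or $T\rtimes C_3$, where $T$ is a torus of order greater than $3$ and all elements outside $T$ have order $3$. Each of these has several subgroups of rank $2$ containing the given element. The claim follows.

Now let $E$ have maximal rank in $G$. It has $p^2$ subgroups of order $p$ outside $L$, and a hyperplane contains at most $p$ of them. By the claim, at least $3p$ hyperplanes have $m(H)\geq2$. Thus $\sum1/m(H)\leq p^2+p+1-3p/2<p^2$, and Lemma \ref{lem:count} applies.
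\end{proof}

This completes the proof of Theorem \ref{thm:main}. We close with defining characteristic. The socles $\Sp_4(2)'\cong\PSL_2(9)$, $G_2(2)'\cong\PSU_3(3)$ and ${}^2G_2(3)'\cong\PSL_2(8)$ are already covered through these isomorphisms.

\begin{prop}\label{prop:defining}
Let $G$ be almost simple with socle $L$ of Lie type in characteristic $p$, other than these three. Then $G$ has $\QD_p$ if and only if $L=\PSL_2(p)$, or $L=\PSL_3(p)$, or $p=2$ and $G=\PSL_2(4).2$.
\end{prop}

\begin{proof}
For a group of Lie type in characteristic $p$, the poset $\A_p$ is homotopy equivalent to the building \cite[Theorem 3.1]{Qu}. So $\QD_p$ holds exactly when the $p$-rank equals the Lie rank. By \cite[Table 3.3.1]{GLS}, this leaves the types $A_1(p)$, $A_2(p)$, ${}^2A_2(2)$ and ${}^2B_2(2)$. The group ${}^2F_4(2)'$ contains all involutions of ${}^2F_4(2)$, so it also fails $\QD_2$.

Suppose that $G$ has $\QD_p$, and take $B$ as in Lemma \ref{lem:link} with $N=L$. If $B=1$, then $L$ is $\PSL_2(p)$ or $\PSL_3(p)$. Otherwise $O_p(C_L(B))=1$, so $O^{p'}(C_L(B))$ is of Lie type in characteristic $p$ \cite[Propositions 4.9.1 and 4.9.2]{GLS}, and hence of one of the four types above. By the same propositions, $L$ is $\PSL_3(2)$, $\PSL_2(p^p)$ or $\PSL_3(p^p)$. In the last two cases $\rk B+\rk_p(C_L(B))$ is at most $2$ and $3$, while $L$ has rank $p$ and $2p$. This leaves only $\PSL_2(4).2$.

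Conversely, $\PSL_2(4).2\cong\SO_3(5)$ and $\PSL_3(2).2\cong\SO_3(7)$ have $\QD_2$ by Theorem \ref{thm:main}. In the other listed cases $p\nmid|G:L|$.
\end{proof}

We have not treated the sporadic groups. They are all that is missing from a determination of $\QD_p$ for every almost simple group and every prime.

\end{document}
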